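\documentclass[11pt,letterpaper]{amsart}
\usepackage[margin=1.08in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\Gs}{\mathcal G}
\newcommand{\Kc}{\mathcal K}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Polynomial Growth of the Hardy--Littlewood Constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The polynomial Hardy--Littlewood inequality controls the coefficients of a
complex $m$-homogeneous polynomial by its supremum on the unit ball of
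$\ell_p$, $m\le p\le\infty$. Its optimal constant $D_{m,p}$ was known to grow
polynomially in $m$ only near the two ends of this range, and at $p=2m$ the
best bound was exponential. We prove that $D_{m,p}\le Cm^{23}$ for every $p$,
with $C$ absolute. We also show that $D_{m,p_m}\sim m$ if
$p_m-m=o(m/\log m)$, and that $D_{m,p_m}=m^{1+o(1)}$ if $p_m-m=o(m)$.
Pellegrino and Teixeira had obtained these two conclusions for $p_m-m=o(1)$
and $p_m-m=o((m/\log m)^{1/3})$, respectively.
\end{abstract}

\maketitle
\tableofcontents

\part{Introduction and proof mechanisms}

\section{Introduction}

Bohnenblust and Hille \cite{BH} solved Bohr's problem on Dirichlet series by
means of a dimension-free coefficient inequality for homogeneous polynomials
on the polydisc. Many applications depend on how its optimal constant $D_m$
grows with the degree $m$. An exponential bound was proved in \cite{DFOOS} and
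a subexponential one in \cite{BPS}. Pellegrino and Teixeira \cite{PT1}
recently proved polynomial growth; the bound, as quoted in \cite{PT2}, is
$D_m\le m^{1/2+o(1)}$.

The corresponding theory on $\ell_p$ balls is due to Hardy and Littlewood
\cite{HL} for bilinear forms, and to Praciano-Pereira \cite{PP} and Dimant and
Sevilla-Peris \cite{DS} in higher degree. We use the notation of \cite{PT2}.
For $m\ge2$ and $P(z)=\sum_{|\alpha|=m}a_\alpha z^\alpha$ on $\C^n$, put
\[
 \|P\|_p:=\sup_{\|z\|_{\ell_p}\le1}|P(z)|,\qquad
 |P|_q:=\|(a_\alpha)\|_{\ell_q},
\]
and define $q(m,p)$ by
\[
 \frac1{q(m,p)}=
 \begin{cases}
 1-\dfrac mp,&m\le p\le2m,\\[2mm]
 \dfrac{m+1}{2m}-\dfrac1p,&2m\le p\le\infty.
 \end{cases}
\]
Then $D_{m,p}$ is the smallest number such that
$|P|_{q(m,p)}\le D_{m,p}\|P\|_p$ for all $n$ and $P$. In particular
$D_{m,\infty}=D_m$.

The best estimates for $D_{m,p}$ that we know of are those of Pellegrino and
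Teixeira \cite{PT2}. For $p\ge2m$ they proved
\begin{equation}\label{eq:PT}
 D_{m,p}\le D_m^{1-2m/p}
 \Bigl(\frac\pi2\sqrt m\,2^{(m-1)/2}\Bigr)^{2m/p}.
\end{equation}
This gives $D_{m,p}\le(1+o(1))D_m$ when $p/m^2\to\infty$, and it is a
polynomial bound as long as $p\gtrsim m^2/\log m$. The same threshold appears
in the later extension to finite local systems \cite{BNPR}. At the other end,
\cite{PT2} shows that $D_{m,m}=m$, and gives a polynomial bound for
$p-m\lesssim(m/\log m)^{1/3}$ and a quasipolynomial bound for
$p-m\lesssim(m\log m)^{1/3}$. If $p/m$ is any fixed number greater than $1$,
these estimates are exponential in $m$.

Our main result is that the growth is polynomial in the whole range.

\begin{main}\label{thm:A}
There is an absolute constant $C$ such that
\[
 D_{m,p}\le Cm^{23}\qquad\text{for all } m\ge2 \text{ and } m\le p\le\infty.
\]
\end{main}

For $p\le2m$ there is a more precise estimate, which becomes an equality at
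$p=m$.

\begin{main}\label{thm:B}
There is an absolute constant $C$ such that, for $m\ge2$ and $m\le p\le2m$,
\[
 m^{m/p}\le D_{m,p}\le m\,\bigl(Cm^{36}\bigr)^{(p-m)/p}.
\]
\end{main}

The lower bound is from \cite{PT2}. Together, the two bounds determine the
asymptotics in a large neighborhood of the critical endpoint.

\begin{main}\label{thm:C}
Let $p_m\ge m$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $p_m-m=o(m/\log m)$, then $D_{m,p_m}=(1+o(1))m$.
\item If $p_m-m=o(m)$, then $D_{m,p_m}=m^{1+o(1)}$.
\end{enumerate}
\end{main}

In \cite[Theorem~C]{PT2} these conclusions require $p_m-m=o(1)$ and
$p_m-m=o((m/\log m)^{1/3})$, respectively. Our results also give polynomial
growth of the complex multilinear Hardy--Littlewood constants; see
Remark~\ref{rem:multi}.

We have not optimized the exponents. For $p\ge m^2/\log m$ the bound
\eqref{eq:PT} remains better than Theorem~\ref{thm:A}, and we do not know
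whether the comparison with $(1+o(1))D_m$ persists below $p\approx m^2$.

\section{Proof mechanisms}

Throughout, polynomials are analytic, $C$ denotes an absolute constant that
may change from line to line, and $L^K$ norms are taken with respect to
normalized Haar measure on the polytorus. We write
\[
 \delta_if:=z_i\partial_if,\qquad \nabla f:=(\delta_1f,\dots,\delta_nf).
\]
For a set $H$ of indices, $f^H$ is obtained from $f$ by putting $z_i=0$ for
all $i\in H$.

\medskip\noindent\textbf{The exponential obstruction.}\par\smallskip
The exponential factor in \eqref{eq:PT} comes from an estimate of
$S(Q):=\sum_i\|\delta_iQ\|_{L^2}$ by $\|Q\|_\infty$. No such estimate can have
a subexponential constant. Indeed, let $g_\pm(u,v)=(u\pm v)^2/4$, so that
$|g_+|+|g_-|=1$ on $\T^2$ and $\|g_\pm\|_{L^2}=\sqrt6/4$. The polynomial
\[
 Q=\sum_{\epsilon\in\{+,-\}^d}y_\epsilon\prod_{j=1}^dg_{\epsilon_j}(u_j,v_j)
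\]
has degree $2d+1$, and satisfies $\|Q\|_\infty=1$ and
$S(Q)\ge(\sqrt6/2)^d$. In this example the values of $u$ and $v$ decide which
of the variables $y_\epsilon$ matter. We therefore select the important
coordinates adaptively, after observing the values of others.

\medskip\noindent\textbf{Products and deletion of coordinates.}\par\smallskip
Take $F=a_1z_1+a_2z_2$ and $G=b_1z_1+b_2z_2$. The terms $a_1b_2$ and $a_2b_1$
may cancel in $FG$. In $F\overline G$, which has the same modulus, they lie at
different frequencies, and so
\[
 \|FG\|_{L^2}^2\ge|a_1b_2|^2+|a_2b_1|^2 .
\]
The same holds for all pairs of disjoint monomials of two homogeneous
polynomials, with constant $1$. We apply this to long products of derivatives
of a polynomial $f$. If $\nabla f$ stays large after any small set of
coordinates is deleted, then the high moments of $f$ are large. A moment bound
therefore produces a small set $H$ for which $\nabla f^H$ is small.

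\medskip\noindent\textbf{Adaptive restriction.}\par\smallskip
We reveal the coordinates in $H$, restrict $f$, and repeat. This writes $P$ as
a sum of increments. Each increment is controlled by a geometric mean of a
high moment of $P$ and of the values of $P$ at points with few nonzero
coordinates. The moments can then be absorbed, and only the values at sparse
points remain. These are controlled by $\|P\|_p$. Repeatedly revealing
influential coordinates is the strategy of Aaronson and Ambainis \cite{AA}.
Their influence conjecture on the discrete cube was recently proved by
Turturean \cite{Tu}; we do not use that theorem.

\medskip\noindent\textbf{From moments to coefficients.}\par\smallskip
Moments control the gradient of $P$ at a random point, one dyadic scale at a
time. The gradient controls the coefficients, by an adaptation of the weighted
bootstrap of \cite{PT1}. The exponential estimate for $S$ is still used, but
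only its logarithm enters the result: it limits the number of scales to
$O(m^2)$. Finally, the range $p<2m$ is reduced to $p=2m$.

\medskip\noindent\textbf{Proof architecture.}
\[
\begin{array}{rcl}
 \text{Lemmas \ref{lem:deriv}--\ref{lem:delete}}
 &\Longrightarrow&\text{Proposition \ref{prop:moment}}
 \ \Longrightarrow\ \text{Lemma \ref{lem:flat}},\\[1mm]
 \text{Lemma \ref{lem:flat}, Proposition \ref{prop:boot}, Lemma \ref{lem:scales}}
 &\Longrightarrow&\text{Theorem \ref{thm:A} for }p\ge2m,\\[1mm]
 \text{the case }p=2m\text{, Lemma \ref{lem:private}}
 &\Longrightarrow&\text{Theorems \ref{thm:B}, \ref{thm:C}, and
 \ref{thm:A} for }p<2m.
\end{array}
\]

\part{Moments and sparse points}

\section{Moment estimates on the polytorus}

We use two standard facts. First, multiplying some of the variables by numbers
in $[0,1]$, or passing to a homogeneous component, does not increase any $L^K$
norm, $1\le K\le\infty$. These operations are convolutions with measures of
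norm one, so this also holds for polynomials with values in a normed space. We
call this fact \emph{contractivity}. Second, the hypercontractive inequality
of Weissler \cite{We}, extended to the polytorus by Bayart \cite{Ba}, states
that every polynomial $f$ satisfies
\begin{equation}\label{eq:hyper}
 \bigl\|f\bigl(\sqrt{u/v}\,\cdot\bigr)\bigr\|_{L^v}\le\|f\|_{L^u},
 \qquad 1\le u\le v<\infty.
\end{equation}

\subsection{Derivative estimates}

For $k\in\N$ and $b\in\C^n$, define the norm
\begin{equation}\label{eq:knorm}
\begin{aligned}
 \|b\|_{(k)}&:=\min_{b=b'+b''}
 \bigl(\|b'\|_{\ell_1}+k^{3/4}\|b''\|_{\ell_4}\bigr)\\
 &=\max\Bigl\{\Bigl|\sum_ib_iv_i\Bigr|:\
 \|v\|_{\ell_\infty}\le1,\ \sum_i|v_i|^{4/3}\le k\Bigr\}.
\end{aligned}
\end{equation}
The two expressions agree by duality. Norms of this type are familiar from the
study of Rademacher sums \cite{MS}. The norm $\|b\|_{(k)}$ is nondecreasing in
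each $|b_i|$. It is at least the sum of the $k$ largest $|b_i|$, and at most
$\|b\|_{\ell_1}$. For a polynomial $f$ and a multi-index $\gamma$, put
\[
 \Psi_k(f):=\bigl\|\,\|\nabla f\|_{(k)}\bigr\|_{L^{4k}},\qquad
 G_\gamma(f):=\prod_i\frac{(\delta_if)^{2\gamma_i}}{(\gamma_i!)^2},\qquad
 E_k(f):=\sum_{|\gamma|=k}\|G_\gamma(f)\|_{L^2}^2 .
\]
Since $\nabla(f^H)=(\nabla f)^H$, contractivity shows that $\Psi_k(f^H)$ does
not increase when $H$ is enlarged.

\begin{lemma}\label{lem:deriv}
Let $f$ have degree at most $m$. Then
\begin{equation}\label{eq:l1}
 \|\nabla f(z)\|_{\ell_1}\le2m\|f\|_\infty\qquad(z\in\T^n),
\end{equation}
and, for every $k\in\N$,
\begin{equation}\label{eq:PsiE}
 \Psi_k(f)\le3k\,E_k(f)^{1/(4k)}\le6em\,\|f\|_{L^{4k}}.
\end{equation}
\end{lemma}

\begin{proof}
Let $1\le K\le\infty$ and $w\in[-1,1]^n$. The $L^K$-valued function
$\theta\mapsto f(z_1e^{i\theta w_1},\dots,z_ne^{i\theta w_n})$ has constant
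norm, and it is an exponential sum with frequencies in $[-m,m]$. By
Bernstein's inequality, its derivative at $0$ has norm at most $m\|f\|_{L^K}$.
Separating real and imaginary parts, we get
\begin{equation}\label{eq:bern}
 \Bigl\|\sum_iw_i\delta_if\Bigr\|_{L^K}\le2m\|f\|_{L^K}
 \qquad(w\in\C^n,\ \|w\|_{\ell_\infty}\le1).
\end{equation}
The case $K=\infty$ gives \eqref{eq:l1}; compare \cite[Lemma~3.1]{PT2}.

Let $v$ be as in \eqref{eq:knorm} and put $u_i=|v_i|^{4/3}$. Since
$(1-u/2)^{-1}\le2^u$ on $[0,1]$,
\[
 \sum_{|\gamma|=k}u^\gamma\le2^k\prod_i(1-u_i/2)^{-1}\le4^k .
\]
Expanding $(\sum_ib_iv_i)^k$ and applying H\"older's inequality gives
\[
 \|b\|_{(k)}^{4k}\le4^{3k}(k!)^4
 \sum_{|\gamma|=k}\frac{|b^\gamma|^4}{(\gamma!)^4}.
\]
Take $b=\nabla f(z)$ and integrate. Since $4^{3/4}\le3$ and $k!\le k^k$, this
proves the first inequality in \eqref{eq:PsiE}. For the second, Parseval's
identity gives
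\[
 (k!)^4\sum_{|\gamma|=k}\frac{|b^\gamma|^4}{(\gamma!)^4}
 \le\Bigl(\int_{\T^n}\Bigl|\sum_ib_iw_i\Bigr|^{2k}dw\Bigr)^2
 \le\int_{\T^n}\Bigl|\sum_ib_iw_i\Bigr|^{4k}dw .
\]
By \eqref{eq:bern}, it follows that
$(k!)^4E_k(f)\le(2m\|f\|_{L^{4k}})^{4k}$. Now use $k!\ge(k/e)^k$.
\end{proof}

For the rest of this section, let
\[
 r:=1-\frac1m,\qquad\text{so that } r\ge\frac12 \text{ and } r^m\ge\frac14 .
\]
The next lemma rests on an analogue, for the Poisson kernel, of the semigroup
identity of Ivanisvili, van Handel and Volberg \cite{IHV}.

\begin{lemma}\label{lem:poincare}
If $f$ has degree at most $m$ and $k\in\N$, then
\[
 \|f(r\,\cdot)-f(0)\|_{L^{4k}}
 \le C(\log m)\,\Psi_k(f)^{2/3}\bigl(m\|f\|_\infty\bigr)^{1/3}.
\]
\end{lemma}

\begin{proof}
Fix $0<u<1$. Let $\xi_1,\dots,\xi_n\in\T$ be independent with the Poisson
kernel as density, so that $\E\xi_i^j=u^{|j|}$. Then $\E(\bar\xi_i-u)=0$, and
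$\E(\bar\xi_i-u)\xi_i^j=(1-u^2)u^{j-1}$ for $j\ge1$. Checking on monomials, we
obtain
\begin{equation}\label{eq:semigroup}
 \frac d{du}f(uz)=\frac1{1-u^2}\,
 \E\sum_i(\bar\xi_i-u)\,(\delta_if)(\xi_1z_1,\dots,\xi_nz_n).
\end{equation}

Let $b=b'+b''$ be optimal in \eqref{eq:knorm}. Projecting $b_i''$ onto the
segment $[0,b_i]$, we may assume that $|b_i''|\le|b_i|$. The variables
$\bar\xi_i-u$ are independent, centered and bounded by $2$. By Hoeffding's
inequality and the bound
$\|b''\|_{\ell_2}\le\|b''\|_{\ell_4}^{2/3}\|b''\|_{\ell_1}^{1/3}$,
\[
 \Bigl(\E\Bigl|\sum_i(\bar\xi_i-u)b_i\Bigr|^{4k}\Bigr)^{1/(4k)}
 \le2\|b'\|_{\ell_1}+C\sqrt k\,\|b''\|_{\ell_2}
 \le C\|b\|_{(k)}^{2/3}\|b\|_{\ell_1}^{1/3}.
\]
If $z$ is uniform on $\T^n$, then $(\xi_iz_i)_i$ is uniform and independent of
$\xi$. Hence Jensen's inequality and \eqref{eq:l1} bound the $L^{4k}$ norm of
\eqref{eq:semigroup} by
$C(1-u^2)^{-1}\Psi_k(f)^{2/3}(m\|f\|_\infty)^{1/3}$. Integrate in $u$, using
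$\int_0^r(1-u^2)^{-1}du\le\log m$.
\end{proof}

\subsection{Products and deletion of coordinates}

The following observation plays the role, on the polytorus, of Bombieri's
inequality for products \cite{BBEM}.

\begin{lemma}\label{lem:product}
Let $F=\sum_\alpha F_\alpha z^\alpha$ and $G$ be homogeneous polynomials. Then
\[
 \|FG\|_{L^2}^2\ge\sum_\alpha|F_\alpha|^2\,\|G^{\supp\alpha}\|_{L^2}^2 .
\]
\end{lemma}

\begin{proof}
Write $G=\sum_\beta g_\beta z^\beta$. Let $|\alpha|=\deg F$, and let $\beta$
have support disjoint from that of $\alpha$. Suppose that
$\alpha'-\beta'=\alpha-\beta$, where $\alpha',\beta'\ge0$ and
$|\alpha'|=\deg F$. Then $\alpha'\ge\alpha$ coordinatewise, so
$\alpha'=\alpha$ and $\beta'=\beta$. Thus the Fourier coefficient of
$F\overline G$ at $\alpha-\beta$ equals $F_\alpha\overline{g_\beta}$, and
different pairs $(\alpha,\beta)$ of this kind give different frequencies.
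Apply Bessel's inequality to $F\overline G$, whose modulus is $|FG|$.
\end{proof}

The next lemma is the central step.

\begin{lemma}\label{lem:delete}
Let $f$ have degree at most $m$, and let $k,L\in\N$. There is a set $H$ with
$|H|\le2m^2kL$ such that
\[
 \Psi_k(f^H)\le6em^2L^{-3/4}\|f\|_{L^{4kL}} .
\]
\end{lemma}

\begin{proof}
Suppose first that $f$ is homogeneous. Write $G_\gamma=G_\gamma(f)$, and put
\[
 V:=\min_{|H|\le2mkL}E_k(f^H).
\]
Let $0\le l<L$ and $|\gamma|=lk$. The polynomial $G_\gamma$ is homogeneous of
degree at most $2mkL$. So if $z^\alpha$ occurs in $G_\gamma$, the set
$H=\supp\alpha$ has at most $2mkL$ elements. Since $z_i$ divides $\delta_if$,
we have $H\supseteq\supp\gamma$, and $(G_{\gamma'})^H=0$ whenever
$\supp\gamma'$ meets $H$. Write $\gamma'\perp\gamma$ when the two supports are
disjoint. It follows that
\[
 \sum_{|\gamma'|=k,\ \gamma'\perp\gamma}\|(G_{\gamma'})^H\|_{L^2}^2
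 =E_k(f^H)\ge V .
\]
For $\gamma'\perp\gamma$ we have $G_{\gamma+\gamma'}=G_\gamma G_{\gamma'}$.
Lemma~\ref{lem:product} therefore gives
\[
 \sum_{|\gamma'|=k,\ \gamma'\perp\gamma}\|G_{\gamma+\gamma'}\|_{L^2}^2
 \ge V\|G_\gamma\|_{L^2}^2 .
\]
Sum over $|\gamma|=lk$. A given multi-index arises as $\gamma+\gamma'$ at most
$\binom{(l+1)k}{k}$ times, so
\[
 V\,E_{lk}(f)\le\binom{(l+1)k}{k}E_{(l+1)k}(f).
\]
Starting from $E_0(f)=1$, we obtain
\[
 V^L\le\frac{(kL)!}{(k!)^L}\,E_{kL}(f)\le L^{kL}E_{kL}(f).
\]
Let $H$ attain the minimum $V$. By \eqref{eq:PsiE}, applied with $k$ and then
with $kL$,
\[
 \Psi_k(f^H)\le3kV^{1/(4k)}
 \le L^{-3/4}\cdot3kL\,E_{kL}(f)^{1/(4kL)}
 \le6emL^{-3/4}\|f\|_{L^{4kL}} .
\]

For general $f$, apply this to the homogeneous components of degrees
$1,\dots,m$, and let $H$ be the union of the resulting sets. The triangle
inequality and contractivity complete the proof.
\end{proof}

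\subsection{Adaptive restriction}

\begin{proposition}\label{prop:moment}
Let $0\le\sigma<1/2$, and let $P$ be $m$-homogeneous on $\C^n$. Suppose that,
for every $N\in\N$, we have $|P(z)|\le AN^\sigma$ at all points $z$ of the
closed unit polydisc with at most $N$ nonzero coordinates. Then
\[
 \|P\|_{L^{4k}}\le\frac{Cm^{10}}{(1/2-\sigma)^3}\,Ak^\sigma\qquad(k\in\N).
\]
\end{proposition}

\begin{proof}
Put $\varepsilon=1/2-\sigma$ and
$M=\sup_{k\in\N}k^{-\sigma}\|P\|_{L^{4k}}$, which is finite. Fix $k$, and let
$L_j=\lceil r^{-j}\rceil$ for $j\ge0$.

\smallskip\noindent\emph{The restrictions.}
Let $x$ be uniform on $\T^n$. We define random sets
$\varnothing=T_0\subseteq T_1\subseteq\cdots$. Given $T_j$ and $x_{T_j}$, let
\[
 Q_j(y):=P(rx_{T_j},y),
\]
a polynomial of degree at most $m$ in the variables outside $T_j$. By
Lemma~\ref{lem:delete}, there is a set $H_j$ of these variables such that
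\begin{equation}\label{eq:Hj}
 \Psi_k(Q_j^{H_j})\le6em^2L_j^{-3/4}\|Q_j\|_{L^{4kL_j}} .
\end{equation}
Enlarging it, we may require $|H_j|=\min\{2m^2kL_j,\,n-|T_j|\}$. We take the
first such set in a fixed ordering, so that the choice is measurable, and put
$T_{j+1}=T_j\cup H_j$. Conditionally on the first $j$ steps, the coordinates
of $x$ outside $T_j$ are independent and uniform. All coordinates are revealed
after at most $n$ steps, so
\begin{equation}\label{eq:telescope}
 P(rx)=\sum_{j\ge0}\bigl(Q_{j+1}(0)-Q_j(0)\bigr).
\end{equation}
Since $L_j\le2r^{-j}$, we have
\begin{equation}\label{eq:size}
 |T_{j+1}|\le4m^3kr^{-j}.
\end{equation}
By contractivity, $\E\|Q_j\|_{L^K}^K$ is nonincreasing in $j$ for each
$K\ge1$. Together with Jensen's inequality, this gives
\begin{equation}\label{eq:Qj}
 \bigl(\E\|Q_j\|_{L^{4kL_j}}^{4k}\bigr)^{1/(4k)}
 \le\|P\|_{L^{4kL_j}}\le M(kL_j)^\sigma .
\end{equation}

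\smallskip\noindent\emph{Decay of the gradient.}
Let $\mathsf P_r$ be the Poisson kernel. For any vector-valued polynomial $G$
and any set $H$,
\begin{equation}\label{eq:schwarz}
 G(rz_H,z_{H^c})
 =r\int_\T G(\zeta z_H,z_{H^c})\,\bar\zeta\,\mathsf P_r(\zeta)\,d\zeta
 +(1-r^2)G^H(z).
\end{equation}
Indeed, the first term multiplies the part of degree $d$ in $z_H$ by
$r^{1+|d-1|}$. Put $\psi_j=(\E\,\Psi_k(Q_j)^{4k})^{1/(4k)}$. The vector
$\nabla Q_{j+1}(y)$ consists of some of the coordinates of
$(\nabla Q_j)(rx_{H_j},y)$. Apply \eqref{eq:schwarz} with $G=\nabla Q_j$ and
$H=H_j$. By Minkowski's inequality, \eqref{eq:Hj}, \eqref{eq:Qj} and
$1-r^2\le2/m$,
\[
 \psi_{j+1}\le r\psi_j+12em\,Mk^\sigma r^{j(3/4-\sigma)} .
\]
Moreover, $\psi_0\le6emMk^\sigma$ by \eqref{eq:PsiE}, and
$r^{3/4-\sigma}-r\ge r^{3/4}(1-r^{1/4})\ge1/(8m)$. By induction,
\begin{equation}\label{eq:psi}
 \psi_j\le96e\,m^2Mk^\sigma r^{j(3/4-\sigma)} .
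\end{equation}

\smallskip\noindent\emph{The increments.}
Let $f_j$ be obtained from $Q_j$ by setting the variables outside $H_j$ equal
to zero. Then
\[
 Q_{j+1}(0)-Q_j(0)=f_j(rx_{H_j})-f_j(0),\qquad \Psi_k(f_j)\le\Psi_k(Q_j).
\]
The values of $f_j$ are values of $P$ at points supported in $T_{j+1}$. The
hypothesis and \eqref{eq:size} thus give
$\|f_j\|_\infty\le2m^{3/2}Ak^\sigma r^{-j\sigma}$. Apply
Lemma~\ref{lem:poincare} conditionally on the first $j$ steps, and then use
Jensen's inequality and \eqref{eq:psi}:
\begin{align*}
 \bigl(\E|Q_{j+1}(0)-Q_j(0)|^{4k}\bigr)^{1/(4k)}
 &\le C(\log m)\,\psi_j^{2/3}\bigl(m^{5/2}Ak^\sigma r^{-j\sigma}\bigr)^{1/3}\\
 &\le C(\log m)\,m^{13/6}M^{2/3}A^{1/3}k^\sigma r^{j\varepsilon}.
\end{align*}
We have $\sum_jr^{j\varepsilon}\le m/\varepsilon$, and $P(rx)=r^mP(x)$ with
$r^m\ge1/4$. Summing in \eqref{eq:telescope} and taking the supremum over $k$,
we obtain
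\[
 M\le C\varepsilon^{-1}m^{19/6}(\log m)\,M^{2/3}A^{1/3}.
\]
Hence
$M\le C\varepsilon^{-3}m^{19/2}(\log m)^3A\le C\varepsilon^{-3}m^{10}A$.
\end{proof}

\part{Upper range and polynomial growth}

\section{Upper Hardy--Littlewood range}

In this section $2m\le p\le\infty$, and
\[
 \sigma:=\frac mp\in\Bigl[0,\frac12\Bigr],\qquad s:=\frac1{1-\sigma},\qquad
 \frac1{\kappa_d}:=\frac12+\frac{1/2-\sigma}{d}\quad(d\in\N).
\]
Thus $1\le s=\kappa_1\le\kappa_d\le2$, and $q:=q(m,p)=\kappa_m$. The link
between moments and coefficients is the seminorm
\[
 \Gs(f):=\Bigl(\int_{\T^n}\|\nabla f(z)\|_{\ell_s}^2\,dz\Bigr)^{1/2}.
\]

\subsection{From moments to gradients}

\begin{lemma}\label{lem:flat}
Let $P$ be $m$-homogeneous on $\C^n$, and let $\Lambda\ge2$. Then
\[
 \Gs(P)\le Cm^{11}\Lambda^4\|P\|_p
 +2^{m/2}e^{-\Lambda/4}\,n^{1/s}\max_i\|\delta_iP\|_{L^2}.
\]
\end{lemma}

\begin{proof}
Let $\sigma'=\min\{\sigma,\frac12-\frac1\Lambda\}$, so that
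$0\le\sigma-\sigma'\le1/\Lambda$. At a point of the polydisc with at most
$N\le n$ nonzero coordinates,
\[
 |P(z)|\le N^\sigma\|P\|_p\le n^{\sigma-\sigma'}N^{\sigma'}\|P\|_p .
\]
Put $k_0=\lceil ne^{-\Lambda}\rceil$. For $k\ge k_0$ we have
$(n/k)^{\sigma-\sigma'}\le e$. Proposition~\ref{prop:moment} with exponent
$\sigma'$, together with \eqref{eq:PsiE}, gives
\[
 \Psi_k(P)\le Cm^{11}\Lambda^3k^\sigma\|P\|_p\qquad(k\ge k_0).
\]

Arrange the entries of $b=\nabla P(z)$ in order of decreasing modulus. Those
with rank in $[k,2k)$ have $\ell_s$ norm at most
$k^{1/s-1}\|b\|_{(k)}=k^{-\sigma}\|b\|_{(k)}$. We use this for the at most
$2\Lambda$ values $k=2^jk_0\le n$. The entries of rank at least $k_0$ thus
contribute at most $Cm^{11}\Lambda^4\|P\|_p$ to $\Gs(P)$.

The first $k_0-1$ entries have $\ell_s$ norm at most
$(ne^{-\Lambda})^{1/s-1/4}\|b\|_{\ell_4}$. By \eqref{eq:hyper},
\[
 \bigl\|\,\|\nabla P\|_{\ell_4}\bigr\|_{L^2}
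 \le\Bigl(\sum_i\|\delta_iP\|_{L^4}^4\Bigr)^{1/4}
 \le2^{m/2}n^{1/4}\max_i\|\delta_iP\|_{L^2}.
\]
Since $1/s-1/4\ge1/4$, this gives the second term.
\end{proof}

\subsection{From gradients to coefficients}

The proof of the next proposition follows the weighted bootstrap of Pellegrino
and Teixeira \cite{PT1}, including their distinction between balanced splits
and dominant powers, and its version on the cube by Ivanisvili \cite{Iv}. We
run it with the exponents $\kappa_d$, and with $\Gs$ in place of the supremum
norm.

\begin{proposition}\label{prop:boot}
Every polynomial $f$, with homogeneous components $f_d$, satisfies
\begin{equation}\label{eq:boot}
 \Bigl(\sum_{d\ge1}d^{-8}|f_d|_{\kappa_d}^2\Bigr)^{1/2}\le C\,\Gs(f).
\end{equation}
In particular, $|P|_q\le Cm^4\Gs(P)$ if $P$ is $m$-homogeneous.
\end{proposition}

\begin{proof}
Fix upper bounds for the degree and the number of variables. Let $\Kc$ be the
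least constant, not smaller than $1$, for which \eqref{eq:boot} holds in this
class. It is finite, because $\Gs$ vanishes only on constants. We show that
$\Kc\le C$.

Split the variables into two groups $x$ and $y$, and write
\[
 f=\sum_\alpha g_\alpha(y)x^\alpha
 =\sum_{\alpha,\beta}c_{\alpha\beta}x^\alpha y^\beta .
\]
Let $c^{j,l}$ be the matrix of coefficients with $|\alpha|=j$ and $|\beta|=l$.
For $j,l\ge1$, put
\[
 X_{j,l}:=\Bigl(\sum_{|\alpha|=j}\Bigl(\sum_{|\beta|=l}|c_{\alpha\beta}|^2
 \Bigr)^{\kappa_j/2}\Bigr)^{1/\kappa_j},\qquad
 Y_{j,l}:=\Bigl(\sum_{|\beta|=l}\Bigl(\sum_{|\alpha|=j}|c_{\alpha\beta}|^2
 \Bigr)^{\kappa_l/2}\Bigr)^{1/\kappa_l}.
\]
The mixed H\"older inequality and Minkowski's inequality give the usual
Blei-type estimate
\begin{equation}\label{eq:blei}
 \|c^{j,l}\|_{\ell_{\kappa_d}}\le X_{j,l}^{j/d}\,Y_{j,l}^{l/d},\qquad d=j+l .
\end{equation}
Since $\kappa_j/2\ge e^{-1/j}$, inequality \eqref{eq:hyper} gives
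$\sum_\beta e^{-|\beta|/j}|c_{\alpha\beta}|^2\le\|g_\alpha\|_{L^{\kappa_j}}^2$.
As $\kappa_j\le2$, the inequalities of Minkowski and Jensen yield
\begin{equation}\label{eq:X}
 \sum_{l\ge1}e^{-l/j}X_{j,l}^2
 \le\Bigl(\sum_{|\alpha|=j}\|g_\alpha\|_{L^{\kappa_j}}^{\kappa_j}
 \Bigr)^{2/\kappa_j}
 \le\int\Bigl(\sum_{|\alpha|=j}|g_\alpha(y)|^{\kappa_j}\Bigr)^{2/\kappa_j}dy .
\end{equation}
Both \eqref{eq:blei} and \eqref{eq:X} remain true if $\alpha$ is restricted to
a subfamily. Put $X'_{j,l}=j^{-8}e^{-l/j}X_{j,l}^2$ and
$Y'_{j,l}=l^{-8}e^{-j/l}Y_{j,l}^2$. Apply the definition of $\Kc$ to
$f(\cdot,y)$ and integrate in $y$, and then exchange the roles of the groups.
By \eqref{eq:X},
\begin{equation}\label{eq:XY}
 \sum_{j,l\ge1}X'_{j,l}\le\Kc^2\Gs(f)^2,\qquad
 \sum_{j,l\ge1}Y'_{j,l}\le\Kc^2\Gs(f)^2 .
\end{equation}
Now write $f_d=f_d'+f_d''$, where $f_d'$ contains the monomials whose
exponents are all at most $d/2$.

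\smallskip\noindent\emph{Balanced monomials.}
Here $d\ge2$. The variables of a monomial of $f_d'$ can be divided into two
sets, each carrying degree at most $2d/3$. To see this, take as one set a
single variable with exponent at least $d/3$, if there is one; otherwise add
variables until the degree first reaches $d/3$.

Assign each variable to $x$ or $y$ by a fair coin. The difference $j-l$
between the degrees of the monomial in $x$ and in $y$ is then a sum of two
independent symmetric variables bounded by $2d/3$. With probability at least
$1/2$ their product is nonpositive, and in that case $j,l\ge d/6$. Let $\sum'$
denote summation over $j+l=d$ with $j,l\ge d/6$. Since
$0\le2/\kappa_d-1\le1/d$ and $(2d)^{1/d}\le2$,
\[
 |f_d'|_{\kappa_d}^2
 \le\Bigl(2\,\E\sum\nolimits'\|c^{j,l}\|_{\ell_{\kappa_d}}^{\kappa_d}
 \Bigr)^{2/\kappa_d}
 \le4\,\E\sum\nolimits'\|c^{j,l}\|_{\ell_{\kappa_d}}^2 .
\]
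For $\theta=j/d\in[1/6,5/6]$ we have
$(\theta^\theta(1-\theta)^{1-\theta})^8\le(5^{5/6}/6)^8<1/36$. By
\eqref{eq:blei},
\[
 d^{-8}\|c^{j,l}\|_{\ell_{\kappa_d}}^2
 \le e\bigl(\theta^\theta(1-\theta)^{1-\theta}\bigr)^8
 (X'_{j,l})^\theta(Y'_{j,l})^{1-\theta}
 \le\frac e{36}\bigl(X'_{j,l}+Y'_{j,l}\bigr).
\]
Summing and using \eqref{eq:XY}, we get
\begin{equation}\label{eq:balanced}
 \sum_dd^{-8}|f_d'|_{\kappa_d}^2\le\frac{2e}9\,\Kc^2\Gs(f)^2
 \le\Bigl(\frac45\,\Kc\,\Gs(f)\Bigr)^2 .
\end{equation}

\smallskip\noindent\emph{Dominant powers.}
Each monomial of $f_d''$ has the form $z_i^jz^\beta$, with $j>d/2$,
$\beta_i=0$ and $|\beta|=l=d-j$. For any splitting in which $z_i$ belongs to
the group $x$, the number $j\,g_{je_i}(y)$ is a Fourier coefficient of
$\delta_if(\cdot,y)$. Hence $|g_{je_i}(y)|\le\int|\delta_if(x,y)|\,dx$. Since
$\kappa_j\ge s$, it follows that
\begin{equation}\label{eq:pure}
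 \int\bigl\|(g_{je_i}(y))_i\bigr\|_{\ell_{\kappa_j}}^2dy\le\Gs(f)^2 .
\end{equation}
Taking the group $y$ empty shows that the coefficients with $l=0$ have
$\ell_{\kappa_d}$ norm at most $\Gs(f)$.

Let $l\ge1$, and restrict $c^{j,l}$ to the rows $\alpha=je_i$. For this
submatrix, \eqref{eq:X} and \eqref{eq:pure} give
$X_{j,l}\le e^{l/(2j)}\Gs(f)$, while \eqref{eq:XY} gives
$Y_{j,l}\le l^4e^{j/(2l)}\Kc\,\Gs(f)$. Since $l/d<1/2$, inequality
\eqref{eq:blei} bounds its $\ell_{\kappa_d}$ norm by
$\sqrt e\,d^2\Kc^{1/2}\Gs(f)$.

Now put each variable in the group $x$ independently with probability $1/d$. A
given monomial $z_i^jz^\beta$ appears in the submatrix with probability at
least $d^{-1}(1-1/d)^{d-1}\ge1/(ed)$. Averaging the $\kappa_d$-th powers and
summing over at most $d$ values of $j$, we obtain
\begin{equation}\label{eq:dominant}
 |f_d''|_{\kappa_d}\le(ed^2)^{1/\kappa_d}\sqrt e\,d^2\Kc^{1/2}\Gs(f)
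 \le Cd^3\Kc^{1/2}\Gs(f).
\end{equation}

Since $\sum_dd^{-2}<\infty$, estimates \eqref{eq:balanced} and
\eqref{eq:dominant} give $\Kc\le\max\{1,\frac45\Kc+C\Kc^{1/2}\}$. Therefore
$\Kc\le C$.
\end{proof}

\subsection{Separation of scales}

The second term in Lemma~\ref{lem:flat} depends on the dimension. To control
it, we divide the variables into groups of comparable weight. The diagonal
rescaling and the entropy computation below are adapted from
\cite[Section~3]{PT2}.

\begin{lemma}\label{lem:scales}
Let $P\ne0$ be $m$-homogeneous, with $\|P\|_p\le|P|_q$. The variables
occurring in $P$ can be partitioned into nonempty sets $U_\nu$ with the
following properties, where $P_\nu$ is the part of $P$ involving only
variables in $U_\nu$:
\begin{align}
 |P|_q&\le2\Bigl(\sum_\nu|P_\nu|_q^s\Bigr)^{1/s},\label{eq:sc1}\\
 \Bigl(\sum_\nu\|P_\nu\|_p^s\Bigr)^{1/s}&\le\|P\|_p,\label{eq:sc2}\\
 \Bigl(\sum_\nu|U_\nu|\max_i\|\delta_iP_\nu\|_{L^2}^s\Bigr)^{1/s}
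 &\le e^{14m^2}\|P\|_p .\label{eq:sc3}
\end{align}
\end{lemma}

\begin{proof}
Discard zero coefficients and unused variables, and normalize $|P|_q=1$. For a
probability vector $t$, let $P_t=\sum_\alpha a_\alpha t^{\alpha/p}z^\alpha$.
Then $\|P_t\|_\infty\le\|P\|_p$, so \eqref{eq:hyper} and \eqref{eq:l1} give
\begin{equation}\label{eq:S}
 S(P_t)=\sum_i\|\delta_iP_t\|_{L^2}\le2m\,2^{m/2}\|P\|_p\le e^{2m}\|P\|_p .
\end{equation}

We first estimate the numbers $v_i:=\|\delta_iP\|_{L^2}$. Put
$W=\|v\|_{\ell_s}$ and $\tau_i=(v_i/W)^s$. Assign each $\alpha$ to an index
of $\supp\alpha$ at which $v_i$ is smallest, and let $u_i^2$ be the sum of
$|a_\alpha|^2$ over the $\alpha$ assigned to $i$. Then $u_i\le v_i$ and
$\tau_i^\sigma u_i\le\|\delta_iP_\tau\|_{L^2}$. Since $s\le2$ and
$s\sigma=s-1$,
\[
 W^s=\sum_\alpha|a_\alpha|^2\sum_i\alpha_i^2v_i^{s-2}
 \le m^2\sum_iu_i^2v_i^{s-2}
 \le m^2W^{s-1}\sum_i\tau_i^\sigma u_i .
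\]
By \eqref{eq:S}, it follows that $W\le e^{3m}\|P\|_p$.

Now define the probability vectors
\[
 \mu_\alpha:=|a_\alpha|^q,\qquad
 t_i:=\frac{\tau_i}2+\frac1{2m}\sum_\alpha\alpha_i\mu_\alpha ,
\]
and put $h_i=-\log t_i$. Let $h^+_\alpha$ and $h^-_\alpha$ be the largest and
smallest values of $h_i$ on $\supp\alpha$, and let
$\bar h_\alpha=\frac1m\sum_i\alpha_ih_i$. Since
$\sum_{\alpha:\alpha_i>0}\mu_\alpha\le2mt_i$, the Cauchy--Schwarz inequality
gives
\[
 \sqrt{2m}\,\|\delta_iP_t\|_{L^2}
 \ge e^{h_i/2}\sum_{\alpha:\alpha_i>0}
 \mu_\alpha^{1/2+1/q}e^{-\sigma\bar h_\alpha}.
\]
Sum over $i$, keeping for each $\alpha$ one index with $h_i=h^+_\alpha$. By
\eqref{eq:S}, the assumption $\|P\|_p\le1$, and Jensen's inequality,
\[
 3m\ge\log\bigl(\sqrt{2m}\,S(P_t)\bigr)
 \ge\sum_\alpha\mu_\alpha\Bigl(\frac{1/2-\sigma}m\log\mu_\alpha
 -\sigma\bar h_\alpha+\frac{h^+_\alpha}2\Bigr).
\]
Because $\sum_\alpha t^\alpha\le1$, Jensen's inequality also gives
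\[
 \sum_\alpha\mu_\alpha\log\mu_\alpha\ge\sum_\alpha\mu_\alpha\log t^\alpha
 =-m\sum_\alpha\mu_\alpha\bar h_\alpha .
\]
Thus $\sum_\alpha\mu_\alpha(h^+_\alpha-\bar h_\alpha)\le6m$. As
$h^+_\alpha-h^-_\alpha\le m(h^+_\alpha-\bar h_\alpha)$, we conclude that
\begin{equation}\label{eq:spread}
 \sum_\alpha\mu_\alpha(h^+_\alpha-h^-_\alpha)\le6m^2 .
\end{equation}

Divide the real line into intervals of length $12m^2$, with a uniformly random
offset, and group the indices $i$ according to the interval containing $h_i$.
The support of $\alpha$ meets more than one group with probability at most
$(h^+_\alpha-h^-_\alpha)/(12m^2)$. By \eqref{eq:spread}, some offset gives
$\sum_\nu|P_\nu|_q^q\ge1/2$. Since $1\le s\le q$, this proves \eqref{eq:sc1}.

Multiply the variables of each group by a common random $m$-th root of unity,
independently for different groups. Averaging turns $P$ into
$\sum_\nu P_\nu$, so $\|\sum_\nu P_\nu\|_p\le\|P\|_p$. Since the $P_\nu$
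involve disjoint variables, it follows that
$\sum_\nu\lambda_\nu^\sigma\|P_\nu\|_p\le\|P\|_p$ for every probability vector
$\lambda$. Optimizing over $\lambda$ gives \eqref{eq:sc2}.

Finally, $\|\delta_iP_\nu\|_{L^2}^s\le v_i^s\le2W^st_i$, and
$|U_\nu|\max_{i\in U_\nu}t_i\le e^{12m^2}\sum_{i\in U_\nu}t_i$. So the left
side of \eqref{eq:sc3} is at most
$2e^{12m^2}W\le2e^{12m^2+3m}\|P\|_p\le e^{14m^2}\|P\|_p$.
\end{proof}

\subsection{Proof of Theorem A: the upper range}

Let $P\ne0$ be $m$-homogeneous. We may assume that $\|P\|_p\le|P|_q$, since
otherwise there is nothing to prove. Take the partition of
Lemma~\ref{lem:scales}. Apply Lemma~\ref{lem:flat} with $\Lambda=60m^2$ to
each $P_\nu$, regarded as a polynomial in $|U_\nu|$ variables. By
\eqref{eq:sc2} and \eqref{eq:sc3},
\[
 \Bigl(\sum_\nu\Gs(P_\nu)^s\Bigr)^{1/s}
 \le\bigl(Cm^{19}+2^{m/2}e^{-m^2}\bigr)\|P\|_p\le Cm^{19}\|P\|_p .
\]
Proposition~\ref{prop:boot} and \eqref{eq:sc1} now give
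$|P|_q\le Cm^{23}\|P\|_p$. This proves Theorem~\ref{thm:A} for
$2m\le p\le\infty$.

If $p=2m$, then $q=s=2$, and $|P_\nu|_2\le\Gs(P_\nu)$ by Parseval's identity.
Proposition~\ref{prop:boot} is not needed in this case, and we obtain
\begin{equation}\label{eq:2m}
 D_{m,2m}\le Cm^{19}.
\end{equation}
The range $p<2m$ is treated in Section~\ref{sec:proofB}.

\part{Lower range and endpoint asymptotics}

\section{Lower Hardy--Littlewood range}

\subsection{The largest coefficient of each variable}

The following estimate loses only the factor $e^{1/q}$, which tends to $1$ as
$p/m\to1$. This is what makes the first-order asymptotic in
Theorem~\ref{thm:C}(i) possible.

\begin{lemma}\label{lem:private}
Let $m<p<2m$ and $q=p/(p-m)$. For $P=\sum_{|\alpha|=m}a_\alpha z^\alpha$, put
$c_i:=\max\{|a_\alpha|:\alpha_i>0\}$. Then
\[
 \|c\|_{\ell_q}\le e^{1/q}\,m\,\|P\|_p .
\]
\end{lemma}

\begin{proof}
For each $i$, choose a multi-index $\alpha^i$ attaining $c_i$, with
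$i\in\supp\alpha^i$. Given a set $U$ of indices, let
\[
 I:=\{i: U\cap\supp\alpha^i=\{i\}\}.
\]
For $i\in I$, the variable $z_i$ occurs in $z^{\alpha^i}$ and in no other
$z^{\alpha^j}$ with $j\in I$.

Average $P(\omega_1z_1,\dots,\omega_nz_n)$ over the compact group
$\{\omega\in\T^n:\omega^{\alpha^i}=1\text{ for }i\in I\}$. A monomial
$z^\beta$ survives exactly when $\beta=\sum_{i\in I}n_i\alpha^i$ with integers
$n_i$. The $i$-th coordinate shows that $n_i\ge0$, and the degree shows that
$\sum_in_i=1$. So the average is $\sum_{i\in I}a_{\alpha^i}z^{\alpha^i}$. We
can align the phases of its terms by rotating the variables $z_i$, $i\in I$.
Hence
\[
 \sum_{i\in I}c_i|z^{\alpha^i}|\le\|P\|_p\qquad(\|z\|_{\ell_p}\le1).
\]
For a probability vector $(\lambda_i)_{i\in I}$, take
$|z_l|^p=\frac1m\sum_{i\in I}\lambda_i\alpha^i_l$. Then $\|z\|_{\ell_p}=1$ and
$|z^{\alpha^i}|\ge(\lambda_i/m)^{m/p}$. Since $m/p=1-1/q$, optimizing over
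$\lambda$ gives
\[
 \sum_{i\in I}c_i^q\le m^{q-1}\|P\|_p^q .
\]
This also holds when $I$ is empty. Now include each index in $U$ independently
with probability $1/m$. A given $i$ belongs to $I$ with probability at least
$m^{-1}(1-1/m)^{m-1}\ge1/(em)$. Taking expectations gives
$\sum_ic_i^q\le e\,m^q\|P\|_p^q$.
\end{proof}

\subsection{Proof of Theorem B and completion of Theorem A}\label{sec:proofB}

As in \cite{PT2}, the lower bound follows from
$\|z_1\cdots z_m\|_p=m^{-m/p}$. At $p=m$ the upper bound is the identity
$D_{m,m}=m$ of \cite[Theorem~C(i)]{PT2}, and at $p=2m$ it is \eqref{eq:2m}.

Let $m<p<2m$, so that $q=p/(p-m)>2$. With $P$ and $c$ as in
Lemma~\ref{lem:private}, put
\[
 w_i:=c_i^{(q-2)/(2m)},\qquad R(z):=P(w_1z_1,\dots,w_nz_n).
\]
Since $|a_\alpha|\le c_i$ for every $i\in\supp\alpha$, we have
$|a_\alpha|^{q-2}\le w^{2\alpha}$. Therefore
\[
 |P|_q^q\le|R|_2^2\le D_{m,2m}^2\|R\|_{2m}^2 .
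\]
Define $u$ by $\frac1u=\frac1p-\frac1{2m}=\frac{q-2}{2mq}$. By H\"older's
inequality,
\[
 \|R\|_{2m}\le\|w\|_{\ell_u}^m\|P\|_p=\|c\|_{\ell_q}^{(q-2)/2}\|P\|_p .
\]
Lemma~\ref{lem:private} now gives
$|P|_q^q\le e\,m^{q-2}D_{m,2m}^2\|P\|_p^q$, that is,
\[
 D_{m,p}\le m\Bigl(\frac{e\,D_{m,2m}^2}{m^2}\Bigr)^{(p-m)/p}.
\]
Inserting \eqref{eq:2m} proves Theorem~\ref{thm:B}. Since $(p-m)/p\le1/2$, we
also get $D_{m,p}\le Cm^{19}$ for $m\le p\le2m$. This completes the proof of
Theorem~\ref{thm:A}.

\subsection{Proof of Theorem C}

Under either hypothesis, $p_m\le2m$ for large $m$. Theorem~\ref{thm:B} then
gives
\[
 \Bigl|\log\frac{D_{m,p_m}}m\Bigr|\le C\,\frac{p_m-m}{m}\,\log m .
\]
The right side is $o(1)$ if $p_m-m=o(m/\log m)$, which proves (i). It is
$o(\log m)$ if $p_m-m=o(m)$, which proves (ii).

\begin{remark}\label{rem:multi}
A complex $m$-linear form $T$ on $\ell_p^n\times\dots\times\ell_p^n$ is also
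an $m$-homogeneous polynomial $P$ on $\C^{mn}$, with the same coefficients. By
the arithmetic--geometric mean inequality, $\|P\|_p=m^{-m/p}\|T\|$. The
optimal constant in the complex multilinear Hardy--Littlewood inequality is
therefore at most $m^{-m/p}D_{m,p}$. By Theorem~\ref{thm:A} it is at most
$Cm^{23}$ for all $m\le p\le\infty$, and by Theorem~\ref{thm:B} it tends to
$1$ when $p-m=o(m/\log m)$.
\end{remark}

\end{document}
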